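\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cplus}{{\mathbb C^+}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bbm}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\ol}{\overline}

\begin{document}

\title[The conservative de Branges-Rovnyak model on $\mathbb C^+$]
{A short proof of the conservative de Branges-Rovnyak realization theorem
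on $\mathbb C^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Kurula and Staffans showed that every operator Schur function on the
right half-plane is the transfer function of an explicit simple conservative
system node on a two-component de Branges-Rovnyak space, and that this node is
unique up to unitary similarity. We give a short proof of their theorem,
starting from the definitions. The four blocks of the reproducing kernel are
written as one expression, whose positivity follows from one scalar contour
integral. The graph of the model is the orthogonal companion of a subspace
spanned by kernel functions, and this subspace is its own companion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cU$ and $\cY$ be Hilbert spaces. An \emph{operator Schur function} is an
analytic function whose values are contractions from $\cU$ into $\cY$. To such a
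function $\phi$ on the unit disk, de Branges and Rovnyak \cite{dBR1,dBR2}
attached the reproducing kernel Hilbert space with kernel
\[
 \bbm{\dfrac{1-\phi(z)\phi(w)^*}{1-z\ol w}
     &\dfrac{\phi(z)-\phi(\ol w)}{z-\ol w}\\[3mm]
      \dfrac{\phi(\ol z)^*-\phi(w)^*}{z-\ol w}
     &\dfrac{1-\phi(\ol z)^*\phi(\ol w)}{1-z\ol w}} .
\]
This space carries a closely connected unitary colligation with transfer
function $\phi$. Its main operator is the backward shift in the first component
and a perturbed forward shift in the second, and it is the only closely
connected unitary realization of $\phi$, up to unitary similarity. Accounts of
this theory are given in \cite{ADRS,BB}.

On the right half-plane $\cplus$, the colligation has to be replaced by a system
node, which is in general unbounded. The corresponding result is the following
theorem of Ball, Kurula and Staffans \cite[Thm.~1.1]{BKS}. Its terminology is
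explained in \S\ref{sec:nodes}.

\begin{thm}\label{thm:main}
For every operator Schur function $\varphi$ on $\cplus$ the following hold.
\begin{enumerate}
\item With its removable singularities filled in, the kernel
\begin{equation}\label{eq:K}
 K_s(\mu,\mu_*,\lambda,\lambda_*):=
 \bbm{\dfrac{1-\varphi(\mu)\varphi(\lambda)^*}{\mu+\ol\lambda}
     &\dfrac{\varphi(\ol{\lambda_*})-\varphi(\mu)}{\mu-\ol{\lambda_*}}\\[3mm]
      \dfrac{\varphi(\lambda)^*-\varphi(\ol{\mu_*})^*}{\mu_*-\ol\lambda}
     &\dfrac{1-\varphi(\ol{\mu_*})^*\varphi(\ol{\lambda_*})}
            {\mu_*+\ol{\lambda_*}}}
\end{equation}
is positive on $\cplus\times\cplus$. Let $\cH_s$ be its reproducing kernel
Hilbert space.

\item For $x=\sbm{x_1\\x_2}\in\cH_s$ and $u\in\cU$, put
$S_s\sbm{x\\u}:=\sbm{z\\y}$, where
\begin{gather}
 y:=\lim_{\re\eta\to+\infty}\big(\eta\,x_1(\eta)+\varphi(\eta)u\big),
 \label{eq:y}\\
 \bbm{z_1(\mu)\\z_2(\mu_*)}:=\bbm{\mu\,x_1(\mu)\\-\mu_*\,x_2(\mu_*)}
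   +\bbm{\varphi(\mu)\\1}u-\bbm{1\\\varphi(\ol{\mu_*})^*}y,
   \quad\mu,\mu_*\in\cplus. \label{eq:z}
\end{gather}
Let $\dom S_s$ be the set of those $\sbm{x\\u}$ for which the limit exists in
$\cY$ and $z=\sbm{z_1\\z_2}$ belongs to $\cH_s$. Then $S_s$ is a simple
conservative system node with transfer function $\varphi$.

\item Every simple conservative realization of $\varphi$ is unitarily similar to
$S_s$.
\end{enumerate}
\end{thm}

The proof in \cite{BKS} builds on the two semi-conservative models and the
theory of passive nodes in \cite{BKSZ}. It shows, by an estimate on trajectories
and Douglas' lemma, that the input and output maps of a passive realization are
contractions, and it derives the positivity of $K_s$ from the contractivity of
their product. The older route to conservative realizations on $\cplus$ uses the
Cayley transformation; see Arov and Nudelman \cite{AN} and Ball and Staffans
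\cite{BS}. To reach Thm.~\ref{thm:main} in that way, one needs the disk theorem,
the correspondence between unitary colligations and conservative nodes, and a
translation of the kernel and the operators as in \cite[\S6]{BKS}.

The proof below uses no auxiliary realization and no change of variable. It also
does without Hardy spaces, boundary values and extrapolation spaces, and $\cU$
and $\cY$ need not be separable. Apart from the residue theorem and elementary
Hilbert space geometry, it relies on two textbook results: the Moore-Aronszajn
theorem and the Lumer-Phillips theorem.

The idea is to index the kernel by the exponential signals
$t\mapsto e^{\sigma t}(u,y)$ compatible with $\varphi$, with $\sigma$ in
\emph{either} half-plane. All four blocks of \eqref{eq:K} then become
\[
 \frac{\ip{u}{u'}-\ip{y}{y'}}{\sigma+\ol{\sigma'}} .
\]
One residue computation shows that this expression is a positive kernel. The
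same formula says that certain vectors built from the kernel functions span a
neutral subspace $L$ of a Kre\u\i n space, and \eqref{eq:z} is the condition for
being orthogonal to $L$. Existence and uniqueness both follow once we know that
$L$ is its own orthogonal companion.

Most of the ingredients have appeared before, and the contribution here is the
shorter argument that results from combining them. The description of
conservative systems by Lagrangian subspaces is taken from \cite{BS} and from the
state/signal theory of Arov, Kurula and Staffans \cite{AKS}. Lemma~\ref{lem:node}
is known in substance (see \cite{BS,MSW}), and our check of the node axioms
follows Kurula and Zwart \cite[Thm.~3.1]{KZ}. The quadratic form under the
integral sign in \eqref{eq:integral} is that of Pavlov's model, whose relation to
the de Branges-Rovnyak space is studied by Nikolski and Vasyunin \cite{NV}.
Working on both half-planes at once is customary for Nevanlinna families; compare
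the model of Behrndt, Hassi and de Snoo \cite{BHS}. Finally, the vectors that
span $L$, the test at the points $\pm1$, and the derivation of \eqref{eq:z} by
duality all have counterparts in \cite[\S4]{BKS}.

Section~\ref{sec:nodes} contains the definitions and characterizes conservative
nodes by their graphs. Assertion~1 of Thm.~\ref{thm:main} is proved in
\S\ref{sec:space}, and assertions~2 and~3 in \S\ref{sec:model}.

\section{Conservative system nodes}\label{sec:nodes}

Inner products are linear in the first argument. We use the definition of a
system node from \cite[\S3]{BKSZ}; see also \cite[\S2]{KZ} and
\cite[\S4.7]{Staf}.

\begin{defn}\label{def:node}
Let $\cX$ be a Hilbert space. A linear operator
$S=\sbm{A\&B\\C\&D}:\sbm{\cX\\\cU}\supset\dom S\to\sbm{\cX\\\cY}$ is a
\emph{system node} if:
\begin{enumerate}
\item[(N1)] $S$ is closed;
\item[(N2)] its first component $A\&B$, with domain $\dom S$, is closed;
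\item[(N3)] the \emph{main operator} $Ax:=A\&B\sbm{x\\0}$, defined when
$\sbm{x\\0}\in\dom S$, generates a $C_0$-semigroup on $\cX$;
\item[(N4)] for every $u\in\cU$ there is an $x\in\cX$ with $\sbm{x\\u}\in\dom S$.
\end{enumerate}
By (N3) and (N4), $S$ is densely defined. It is \emph{energy preserving} if
\begin{equation}\label{eq:energy}
 2\re\ip zx=\|u\|^2-\|y\|^2\qquad\text{whenever}\quad\sbm{z\\y}=S\sbm{x\\u},
\end{equation}
and \emph{conservative} if in addition $S^*$ satisfies \eqref{eq:energy}, with
$\cU$ and $\cY$ interchanged.
\end{defn}

\subsection{Lagrangian graphs}

We regard the graph of $S$ as the subspace
$V:=\{(z,x,u,y)\mid\sbm{z\\y}=S\sbm{x\\u}\}$ of the Hilbert space
$\fK:=\cX\oplus\cX\oplus\cU\oplus\cY$. The self-adjoint unitary operator
$J(z,x,u,y):=(x,z,-u,y)$ on $\fK$ defines the indefinite inner product
\[
 [v,v']:=\ip{Jv}{v'}=\ip z{x'}+\ip x{z'}-\ip u{u'}+\ip y{y'},
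\]
and for $v=(z,x,u,y)$ we have
\begin{equation}\label{eq:pm}
 (1+J)v=(z+x,\,z+x,\,0,\,2y),\qquad(1-J)v=(z-x,\,x-z,\,2u,\,0).
\end{equation}
The \emph{orthogonal companion} of a subspace $V\subset\fK$ is
$V^{[\perp]}:=(JV)^\perp$. We call $V$ \emph{neutral} if $V\subset V^{[\perp]}$
and \emph{Lagrangian} if $V=V^{[\perp]}$. By polarization, $V$ is neutral if and
only if all its elements satisfy the identity in \eqref{eq:energy}. A closed
subspace $V$ is Lagrangian if and only if $\fK$ is the orthogonal sum
$V\oplus JV$.

We need the Lumer-Phillips theorem in the following form
\cite[Thms.~3.4.8--3.4.9]{Staf}. If $A$ is a linear operator in a Hilbert space,
$\re\ip{Ax}x\le0$ on $\dom A$, and $1-A$ is surjective, then $A$ generates a
contraction semigroup and its resolvent set $\res A$ contains $\cplus$.

\begin{lem}\label{lem:node}
A subspace $V\subset\fK$ is the graph of a conservative system node $S$ if and
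only if it is Lagrangian and contains no vector $(z,0,0,0)$ with $z\ne0$. In that
case $\cplus\subset\res A$, the adjoint $S^*$ is also a conservative system node,
and
\begin{equation}\label{eq:flip}
 S\sbm{x\\u}=\sbm{z\\y}\quad\Longleftrightarrow\quad S^*\sbm{x\\y}=\sbm{-z\\u}.
\end{equation}
\end{lem}

\begin{proof}
Let $S$ be any system node, with graph $V$. By the definition of the adjoint,
$S^*\sbm{x\\y}=\sbm{-z\\u}$ means that $(z,x,u,y)\in V^{[\perp]}$. Hence $S$ is
conservative if and only if $V$ and $V^{[\perp]}$ are both neutral, that is,
$V\subset V^{[\perp]}\subset V^{[\perp][\perp]}=V$. This proves necessity and
\eqref{eq:flip}, and for sufficiency only (N1)--(N4) remain to be checked.

So let $V$ satisfy the two conditions. Then $V$ is closed, and on $V$ we have
$\|y\|^2=\|u\|^2-2\re\ip zx$. If $x=0$ and $u=0$, this forces $y=0$ and hence
$z=0$. Thus $V$ is the graph of a closed operator. If $(z_n,x_n,u_n,y_n)\in V$
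and the first three components converge, the same identity applied to
differences shows that $y_n$ converges. This gives (N2).

From $\fK=V+JV$ and $(1-J)J=-(1-J)$ we get $(1-J)V=(1-J)\fK$. By \eqref{eq:pm},
for all $f\in\cX$ and $u\in\cU$ there is therefore a vector $(z,x,u,y)\in V$ with
$x-z=f$. This gives (N4) and, for $u=0$, the surjectivity of $1-A$. Since
$\re\ip{Ax}x\le0$ by \eqref{eq:energy}, the Lumer-Phillips theorem gives (N3)
and $\cplus\subset\res A$.

Finally, the map $(z,x,u,y)\mapsto(-z,x,y,u)$ takes $V$ to the graph of $S^*$ and
only changes the sign of $[\cdot,\cdot]$. So that graph also satisfies the two
conditions.
\end{proof}

\subsection{Transfer function, simplicity and similarity}

Let $S$ be a conservative node with graph $V$. For $\sigma\in\cplus$ and
$u\in\cU$, there is exactly one vector in $V$ of the form $(\sigma x,x,u,y)$.
Indeed, choose $(z_0,x_0,u,y_0)\in V$ by (N4) and put
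\begin{equation}\label{eq:mode}
 x:=x_0+(\sigma-A)^{-1}(z_0-\sigma x_0).
\end{equation}
Then $A\&B\sbm{x\\u}=\sigma x$, and uniqueness holds because $\sigma-A$ is
injective. We call this vector the \emph{mode} of $S$ with exponent $\sigma$ and
input $u$, and we call $x$ its \emph{state}. By \eqref{eq:mode}, the state
depends continuously on $\sigma$ when $u$ is fixed.

\begin{defn}\label{def:simple}
The \emph{transfer function} of $S$ at $\sigma\in\cplus$ is the map $u\mapsto y$
given by the modes with exponent $\sigma$. If it equals $\varphi(\sigma)$ for all
$\sigma\in\cplus$, then $S$ is a \emph{realization} of $\varphi$. The node is
\emph{simple} if the states of the modes of $S$ and of $S^*$ together span a
dense subspace of $\cX$.

For a bounded operator $E$ between two state spaces, write
$\widehat E(z,x,u,y):=(Ez,Ex,u,y)$. Two nodes with graphs $V_0$ and $V_1$ are
\emph{unitarily similar} if $\widehat EV_0=V_1$ for some unitary $E$.
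\end{defn}

These are the notions used in \cite{BKS}, stated without extrapolation spaces.
In the notation of that paper $A\&B\sbm{x\\u}=A_{-1}x+Bu$, so the state of a mode
of $S$ is $(\sigma-A_{-1})^{-1}Bu$. In the same way, the state of the mode of
$S^*$ with input $\gamma$ is $(\sigma-A^d_{-1})^{-1}C^*\gamma$.

\section{The state space}\label{sec:space}

From now on $\varphi$ is an operator Schur function on $\cplus$. For
$\lambda,\lambda_*\in\cplus$, $\gamma\in\cY$ and $\nu\in\cU$, put
\[
 m_1(\lambda,\gamma):=\big(-\ol\lambda,\ \varphi(\lambda)^*\gamma,\ \gamma\big),
 \qquad
 m_2(\lambda_*,\nu):=\big(\ol{\lambda_*},\ \nu,\ \varphi(\ol{\lambda_*})\nu\big).
\]
Let $\fM$ be the set of all these triples. Thus $m=(\sigma,u,y)$ lies in $\fM$ if
and only if
\begin{equation}\label{eq:signals}
 \re\sigma>0\ \text{ and }\ y=\varphi(\sigma)u,\qquad\text{or}\qquad
 \re\sigma<0\ \text{ and }\ u=\varphi(-\ol\sigma)^*y .
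\end{equation}
When we vary $\sigma$, we always keep $\gamma$ or $\nu$ fixed. Denote the blocks
of \eqref{eq:K} by $K_{pq}$, and define a scalar kernel on $\fM$ by
\[
 \kappa\big(m_q(\lambda,w),\,m_p(\mu,w')\big):=\ip{K_{pq}(\mu,\lambda)w}{w'},
 \qquad p,q\in\{1,2\}.
\]
The off-diagonal blocks are divided differences of analytic functions, so
$\kappa(m,m')$ is jointly continuous in $\sigma$ and $\sigma'$. Moreover,
\begin{equation}\label{eq:kappa}
 (\sigma+\ol{\sigma'})\,\kappa(m,m')=\ip u{u'}-\ip y{y'},\qquad m,m'\in\fM.
\end{equation}
This is \eqref{eq:K} read block by block: for $K_{11}$, $K_{12}$, $K_{21}$ and
$K_{22}$, the factor $\sigma+\ol{\sigma'}$ equals $-(\mu+\ol\lambda)$,
$-(\mu-\ol{\lambda_*})$, $\mu_*-\ol\lambda$ and $\mu_*+\ol{\lambda_*}$,
respectively.

\begin{prop}\label{prop:positive}
For all $m_j=(\sigma_j,u_j,y_j)\in\fM$, $j=1,\dots,N$, we have
\[
 Q:=\sum_{j,k=1}^N\kappa(m_j,m_k)\ge0 .
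\]
\end{prop}

The quadratic form of $K_s$ at $n$ points of $\cplus\times\cplus$ is such a sum
with $N=2n$. Hence the proposition proves assertion~1 of Thm.~\ref{thm:main}.

\begin{proof}
By continuity we may assume that $\sigma_j+\ol{\sigma_k}\ne0$ for all $j,k$. With
the points and the vectors $\gamma$, $\nu$ fixed, \eqref{eq:kappa} then expresses
$Q$ as a continuous function of finitely many values of $\varphi$. Replacing
$\varphi$ by $\varphi(\cdot+\varepsilon)$ and letting $\varepsilon\downarrow0$,
we may also assume that $\varphi$ is analytic and contractive on a neighborhood
of the closed right half-plane.

Write $\kappa_{jk}:=\kappa(m_j,m_k)$ and consider the scalar function
\[
 R_{jk}(s):=\frac{\ip{u_j}{u_k}+\ip{y_j}{y_k}-2\ip{\varphi(s)u_j}{y_k}}
                 {(\sigma_j-s)(\ol{\sigma_k}+s)},
\]
which is $O(|s|^{-2})$ at infinity in the closed right half-plane. Its
denominator has two distinct zeros.
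\begin{itemize}
\item The zero $s=\sigma_j$ lies in $\cplus$ when $\re\sigma_j>0$. By
\eqref{eq:signals}, the numerator there is $\ip{u_j}{u_k}-\ip{y_j}{y_k}$, so the
residue is $-\kappa_{jk}$.
\item The zero $s=-\ol{\sigma_k}$ lies in $\cplus$ when $\re\sigma_k<0$. By
\eqref{eq:signals}, the numerator there is $\ip{y_j}{y_k}-\ip{u_j}{u_k}$, so the
residue is again $-\kappa_{jk}$.
\end{itemize}
Let $\chi_j:=1$ if $\re\sigma_j>0$, and $\chi_j:=0$ otherwise. Closing the
imaginary axis clockwise by large half-circles in $\cplus$, we obtain
\[
 \frac1{2\pi}\int_{-\infty}^\infty R_{jk}(it)\,dt=(1+\chi_j-\chi_k)\,\kappa_{jk}.
\]
By \eqref{eq:kappa} the matrix $(\kappa_{jk})$ is Hermitian, so $Q$ is real and
$\sum_{j,k}(\chi_j-\chi_k)\kappa_{jk}$ is purely imaginary. Put
\[
 a(t):=\sum_j\frac{u_j}{\sigma_j-it},\qquad
 b(t):=\sum_j\frac{y_j}{\sigma_j-it}.
\]
Summing over $j,k$ and taking real parts gives
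\begin{equation}\label{eq:integral}
 Q=\frac1{2\pi}\int_{-\infty}^\infty
 \Big(\|a(t)\|^2+\|b(t)\|^2-2\re\ip{\varphi(it)a(t)}{b(t)}\Big)\,dt .
\end{equation}
Since $\|\varphi(it)\|\le1$, the integrand is at least
$(\|a(t)\|-\|b(t)\|)^2\ge0$.
\end{proof}

By the Moore-Aronszajn theorem (\cite{Aron}; for operator-valued kernels see
\cite{ADRS}), there is a unique Hilbert space $\cH_s$ of $\cY\oplus\cU$-valued
functions on $\cplus\times\cplus$ in which the functions
$K_s(\cdot,\cdot,\lambda,\lambda_*)\sbm{\gamma\\\nu}$ span a dense subspace and
reproduce point values. The first component of such a function depends only on
$\mu$ and the second only on $\mu_*$. The same is then true of every element
$x=\sbm{x_1\\x_2}$ of $\cH_s$. The vectors
\[
 k_{m_1(\lambda,\gamma)}:=K_s(\cdot,\cdot,\lambda,\lambda_*)\sbm{\gamma\\0},
 \qquad
 k_{m_2(\lambda_*,\nu)}:=K_s(\cdot,\cdot,\lambda,\lambda_*)\sbm{0\\\nu}
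\]
are well defined, span a dense subspace of $\cH_s$, and satisfy
\begin{equation}\label{eq:reproduce}
\begin{gathered}
 \ip x{k_{m_1(\lambda,\gamma)}}=\ip{x_1(\lambda)}\gamma,\qquad
 \ip x{k_{m_2(\lambda_*,\nu)}}=\ip{x_2(\lambda_*)}\nu,\\
 \ip{k_m}{k_{m'}}=\kappa(m,m').
\end{gathered}
\end{equation}
In particular, $k_m$ depends continuously on $\sigma$. By \eqref{eq:kappa} we
have $\|k_{m_1(\eta,\gamma)}\|^2\le\|\gamma\|^2/(2\re\eta)$, and therefore
\begin{equation}\label{eq:decay}
 \|x_1(\eta)\|\le\frac{\|x\|}{\sqrt{2\re\eta}},\qquad x\in\cH_s,\ \eta\in\cplus.
\end{equation}

\section{The conservative simple model}\label{sec:model}

Take $\cX=\cH_s$ in the definition of $\fK$, and let $L\subset\fK$ be the closed
linear span of the vectors
\[
 g_m:=(\sigma k_m,\,k_m,\,u,\,y),\qquad m=(\sigma,u,y)\in\fM .
\]

\begin{prop}\label{prop:graph}
The subspace $L$ is Lagrangian, and it is the graph of $S_s$.
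\end{prop}

\begin{proof}
By \eqref{eq:reproduce} and \eqref{eq:kappa} we have $[g_m,g_{m'}]=0$ for all
$m,m'\in\fM$. Hence $L\perp JL$, and the subspace $L\oplus JL$ is closed. By
\eqref{eq:pm} it contains
\[
 \big((\sigma+1)k_m,\,(\sigma+1)k_m,\,0,\,2y\big)\quad\text{and}\quad
 \big((\sigma-1)k_m,\,(1-\sigma)k_m,\,2u,\,0\big).
\]
Take $\sigma=-1$ in the first vector and $\sigma=1$ in the second. By
\eqref{eq:signals}, we obtain all vectors $(0,0,0,y)$ and $(0,0,u,0)$.
Subtracting these, we obtain $(k_m,k_m,0,0)$ and $(k_m,-k_m,0,0)$ for
$\sigma\ne\pm1$, and by continuity for all $m$. The $k_m$ span a dense subspace
of $\cH_s$, so $L\oplus JL=\fK$. Thus $L$ is Lagrangian.

It follows that $v=(z,x,u,y)\in\fK$ lies in $L$ if and only if $[v,g_m]=0$ for
all $m\in\fM$. By \eqref{eq:reproduce},
\begin{align*}
 [v,g_{m_1(\mu,\gamma)}]
   &=\ip{z_1(\mu)-\mu\,x_1(\mu)-\varphi(\mu)u+y}{\gamma},\\
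 [v,g_{m_2(\mu_*,\nu)}]
   &=\ip{z_2(\mu_*)+\mu_*\,x_2(\mu_*)-u+\varphi(\ol{\mu_*})^*y}{\nu}.
\end{align*}
So $L$ consists of the vectors in $\fK$ that satisfy \eqref{eq:z}. Each of them
also satisfies \eqref{eq:y}, because
$\eta\,x_1(\eta)+\varphi(\eta)u-y=z_1(\eta)$ tends to zero as
$\re\eta\to+\infty$, by \eqref{eq:decay}. Hence $L$ is the graph of $S_s$.
\end{proof}

\begin{thm}\label{thm:existence}
The operator $S_s$ is a simple conservative system node with transfer function
$\varphi$.
\end{thm}

\begin{proof}
By Prop.~\ref{prop:graph} and Lemma~\ref{lem:node}, $S_s$ is a conservative
system node. If $\re\sigma>0$, then
$g_m=(\sigma k_m,k_m,u,\varphi(\sigma)u)$ is a mode of $S_s$, and $u$ is
arbitrary. So the transfer function is $\varphi$. If $\re\sigma<0$, then by
\eqref{eq:flip} $k_m$ is the state of a mode of $S_s^*$ with exponent $-\sigma$.
Thus every $k_m$ is the state of a mode of $S_s$ or of $S_s^*$, and $S_s$ is
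simple.
\end{proof}

This is assertion~2 of Thm.~\ref{thm:main}. Assertion~3 is contained in the next
result, which like \cite[Thm.~4.3]{BKS} also covers realizations that are not
simple.

\begin{thm}\label{thm:uniqueness}
Let $S$ be a conservative realization of $\varphi$ with state space $\cX$ and
graph $V$. Then there is an isometry $E:\cH_s\to\cX$ with
$\widehat EL\subset V$. If $S$ is simple, then $E$ is unitary and
$\widehat EL=V$.
\end{thm}

\begin{proof}
We first find, for each $m=(\sigma,u,y)\in\fM$, a vector $x_m\in\cX$ with
\begin{equation}\label{eq:xm}
 (\sigma x_m,\,x_m,\,u,\,y)\in V .
\end{equation}
If $\re\sigma>0$, let $x_m$ be the state of the mode of $S$ with exponent
$\sigma$ and input $u$. If $\re\sigma<0$, let $x_m$ be the state of the mode of
$S^*$ with exponent $-\sigma$ and input $y$. In the second case, \eqref{eq:flip}
gives $(\sigma x_m,x_m,u',y)\in V$ for some $u'\in\cU$. Since $V$ is neutral,
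this vector is $[\cdot,\cdot]$-orthogonal to the mode of $S$ with exponent
$-\ol\sigma$ and any input $\nu$. The terms containing the states cancel, and
what remains is $\ip\nu{u'}=\ip{\varphi(-\ol\sigma)\nu}y$. Hence
$u'=\varphi(-\ol\sigma)^*y=u$, which proves \eqref{eq:xm}.

Applied to two of the vectors \eqref{eq:xm}, the neutrality of $V$ gives
\[
 (\sigma+\ol{\sigma'})\ip{x_m}{x_{m'}}=\ip u{u'}-\ip y{y'} .
\]
By \eqref{eq:kappa}, it follows that
$\ip{x_m}{x_{m'}}=\kappa(m,m')=\ip{k_m}{k_{m'}}$ when
$\sigma+\ol{\sigma'}\ne0$, and by continuity for all $m$ and $m'$. Therefore
$k_m\mapsto x_m$ extends to an isometry $E$ from $\cH_s$ onto the closed linear
span of the $x_m$. By \eqref{eq:xm}, $\widehat E$ maps every $g_m$ into the
closed subspace $V$, so $\widehat EL\subset V$.

If $S$ is simple, then the $x_m$ span a dense subspace of $\cX$, and $E$ is
unitary. In that case $\widehat EL$ is Lagrangian along with $L$, and
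\[
 V=V^{[\perp]}\subset(\widehat EL)^{[\perp]}=\widehat EL\subset V.\qedhere
\]
\end{proof}

\end{document}
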